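\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{point}[thm]{}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\Linfty}{L_\infty}
\newcommand{\LIM}{\mathrm{LIM}}
\newcommand{\VN}{\mathit{VN}}
\DeclareMathOperator{\supp}{supp}

\title{Counting invariant means on minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $G$ be a locally compact group and $\Acal$ the spectrum of $\Linfty(G)$. For a nonempty closed invariant set $K\subset\Acal$, let $\LIM(G,K)$ be the set of left-invariant means supported on $K$. We prove the following, where in (1)--(3) $G$ is amenable as a discrete group and $K$ is arbitrary.
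\begin{enumerate}
\item If $G$ is nondiscrete, then $\#\LIM(G,K)\ge 2^{\cfrak}$. This proves, in a stronger form, a 1980 assertion of Talagrand whose proof was written only for compact groups.
\item If $G$ is nondiscrete and $\sigma$-compact, then $\#\LIM(G,K)=\#\Acal$.
\item If $G$ is infinite, discrete and virtually solvable, then $\#\LIM(G,K)=2^{2^{\#G}}$. It is enough that some subgroup of $G$ have an abelian quotient of cardinality $\#G$.
\item For every nondiscrete $G$, amenable or not, $\Acal$ has exactly $\#\Acal$ minimal invariant subsets.
\end{enumerate}
Hopfensperger's thesis closes with two counting problems. Result (4) solves one completely, and (2) and (3) solve the other for the groups stated. We do not solve the second problem for all groups.

\section*{Notation}
\begin{center}
\begin{tabular}{cl}
$\#S$, $|S|$ & cardinality and Haar measure; compact groups have measure $1$\\
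$\omega$, $\cfrak$ & the first infinite cardinal, and $2^\omega$\\
$\mu$ & least cardinality of a neighborhood basis at $e\in G$\\
$\kappa$ & least number of compact sets needed to cover $G$\\
$G^\circ$ & identity component of $G$\\
$\|\psi\|_A$ & norm of $\psi$ in the Fourier algebra of a compact group\\
$\|f\|_{\VN}$ & operator norm of left convolution by $f$ on $L_2$
\end{tabular}
\end{center}

\section*{History}

\begin{point}
Amenable groups usually have as many invariant means as cardinality permits. This was shown by Chou \cite{Chou76} for infinite discrete groups, and by Lau and Paterson \cite{LP} for topological invariant means on noncompact groups. Hopfensperger \cite{H} gave a unified treatment. These proofs tell means apart by giving them disjoint supports, so they say nothing about the means that live on one given support.

Call a subset of $\Acal$ \emph{invariant} if it is nonempty, closed, and preserved by $G$. When $G$ is amenable-as-discrete, every invariant set supports an invariant mean. The last chapter of \cite{H} accordingly poses the following two questions.
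\end{point}

\begin{que}\label{q1}
How large is $\LIM(G,K)$ when $K$ is a minimal invariant set?

Chou \cite{Chou71} showed that it has no exposed points when $G$ is countably infinite, and Miao \cite{Miao} extended this to $\sigma$-compact groups. Talagrand \cite{T} asserted that it is infinite-dimensional for every nondiscrete group that is amenable-as-discrete. He wrote the proof only for compact groups, and is reported in \cite[Chapter VI]{H} as being unable to reconstruct the general case.

For discrete $G$ a minimal $K$ is the universal minimal flow. The question therefore includes the problem of unique ergodicity of groups, in the sense of Angel, Kechris and Lyons \cite{AKL}. Unique ergodicity is known to fail for countably infinite groups \cite{W} and for noncompact locally compact Polish groups \cite{JZ}.

Theorem~\ref{nondiscrete} proves Talagrand's assertion for all nondiscrete groups. Theorems~\ref{sigma} and~\ref{discrete} give exact cardinalities.
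\end{que}

\begin{que}\label{q2}
How many minimal invariant subsets does $\Acal$ have? Equivalently, how many maximal left-translation-invariant ideals are there in $\Linfty(G)$?

For infinite discrete groups the answer is $\#\Acal$, by \cite{Chou76}. Rosenblatt \cite{R2} found $2^{\cfrak}$ of them when $G$ is nondiscrete and $\sigma$-compact. Hopfensperger reached $\#\Acal$ for certain large products of compact groups, and noted that this value occurs in all cases that had been computed. Theorem~\ref{minimal} shows that it always occurs.
\end{que}

\begin{point}
Our approach to Question~\ref{q1} is modeled on Oxtoby's minimal subshift with two invariant measures \cite{O}. Take a sequence of sets $E_n$ of small total measure, and color each point by the first $E_n$ containing it. Given $g_1,\dots,g_k\in G$, we look for $x\in K$ such that most of the points $g_ix$ have a prescribed color.

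For a countable group one can treat the finite sets $\{g_i\}$ one after another. Here there are uncountably many. Instead, we choose each $E_n$ to be independent, or nearly so, of \emph{all} translates of the earlier sets. We then condition an invariant measure on the events $g_ix\in E_{n_i}$, using a different index $n_i$ for each $i$.

For Question~\ref{q2} we combine Rosenblatt's permanently positive sets \cite{R1} with Hausdorff's construction of large independent families \cite{Ha}.
\end{point}

\section*{Means, measures, and coordinates}

\begin{point}\label{upper}
The group acts on $\Acal$ by $(gx)(f)=x(L_gf)$, where $L_gf(y)=f(gy)$. We identify $\LIM(G,K)$ with the $G$-invariant regular probability measures on $K$. Since $\Linfty(G)$ is an abelian von Neumann algebra, $\Acal$ is extremally disconnected. Thus disjoint open sets have disjoint clopen closures.

Put $\lambda=\mu^{\max(\kappa,\omega)}$ if $G$ is nondiscrete, and $\lambda=2^{\#G}$ if $G$ is infinite discrete. There are at most $\lambda$ characteristic functions in $\Linfty(G)$, see \cite[Chapter II]{H}. Since $\lambda^\omega=\lambda$, we get $\#\Linfty(G)\le\lambda$. Hence
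\[
\#\Acal\le2^\lambda\qquad\text{and}\qquad\#\LIM(G,K)\le2^\lambda .
\]
It remains to prove lower bounds. The equality $\#\Acal=2^\lambda$ is in \cite[Chapter II]{H}.
\end{point}

\begin{point}\label{extend}
Let $L$ be a compact group. Suppose $\varphi:G\to L$ is a map such that $u\circ\varphi$ is locally measurable for every $u\in C(L)$. The homomorphism $u\mapsto u\circ\varphi$ from $C(L)$ to $\Linfty(G)$ induces a continuous map $\Acal\to L$, which we also call $\varphi$. An identity $\varphi(gx)=l\,\varphi(g'x)$ that holds for all $x\in G$ then holds for all $x\in\Acal$.
\end{point}

\begin{defn}
Let $E_1,E_2,\dots$ be clopen subsets of $\Acal$. For a set $S$ of positive integers, the \emph{first-hit set} $D_S$ is the closure of
\[
\bigcup_{n\in S}\Big(E_n\setminus\bigcup_{l<n}E_l\Big).
\]
It is clopen and increases with $S$. If $S$ and $S'$ are disjoint, then so are $D_S$ and $D_{S'}$. A point that lies in some $E_n$, but in no $E_l$ with $l\notin S$, belongs to $D_S$.
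\end{defn}

\begin{lem}\label{average}
Let $G$ be amenable-as-discrete, $K$ invariant, and $\Ecal$ a family of clopen sets. Suppose that for all finite $\Ecal_0\subset\Ecal$ and finite $F\subset G$ there is a regular probability measure $\nu'$ on $K$ with
\[
\nu'(g^{-1}E)\ge\tfrac34\qquad(g\in F,\ E\in\Ecal_0).
\]
Then some $m\in\LIM(G,K)$ satisfies $m(E)\ge\frac34$ for all $E\in\Ecal$.
\end{lem}
\begin{proof}
The measure $\frac1{\#F}\sum_{g\in F}g_*\nu'$ is supported on $K$ and gives mass at least $\frac34$ to each member of $\Ecal_0$. Let $F$ run through a left F\o lner net of the discrete group $G$ while $\Ecal_0$ increases to $\Ecal$, and take a $w^*$-accumulation point.
\end{proof}

\section*{Sparse densities on a compact group}

\begin{lem}\label{sparse}
Let $L$ be $\Tbb$ or an infinite profinite group, and let $\epsilon>0$. There are $f,u\in A(L)$ such that
\begin{enumerate}
\item $f\ge0$, $\int f=1$, and $\|f-1\|_{\VN}<\epsilon$;
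\item $0\le u\le1$, $\int u<\epsilon$, and $u=1$ on an open set containing $\supp f$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be a symmetric closed arc about $e$ or an open subgroup, of small measure $\delta$. Put $b=\delta^{-2}\,1_W*1_W$. This is a probability density in $A(L)$, with $|\supp b|\le2\delta$ and $\|b\|_2^2\le\delta^{-1}$. Let $r=\lfloor\delta^{-2/3}\rfloor$, and let $b_1,\dots,b_r$ be left translates of $b$ by independent Haar random elements. Define $f=\frac1r\sum b_j$. Then $|\supp f|\le2\delta^{1/3}$.

The functions $c_j=b_j-1$ are independent and have expectation zero. They satisfy $\|c_j\|_1\le2$ and $\|c_j\|_2\le\delta^{-1/2}$. Write $c^*(y)=\overline{c(y^{-1})}$. Since $\|\cdot\|_{\VN}\le\|\cdot\|_2$,
\[
\|f-1\|_{\VN}^4\le\|(f-1)^**(f-1)\|_2^2
=r^{-4}\sum_{i,j,k,l}\langle c_i^**c_j,\ c_k^**c_l\rangle .
\]
A term in which some index occurs exactly once has expectation zero. There are at most $3r^2$ other terms, each of modulus at most $4/\delta$. So for some choice of translates, $\|f-1\|_{\VN}^4\le12/(r^2\delta)$. This bound tends to $0$ with $\delta$. For small $\delta$ we obtain (1), together with $|\supp f|<\epsilon$.

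Let $C=\supp f$, and choose a symmetric open neighborhood $V$ of $e$ with $|CV^3|<\epsilon$. The function $u=|V|^{-1}1_{CV^2}*1_V$ equals $1$ on $CV$ and vanishes off $CV^3$. It satisfies (2).
\end{proof}

The next estimate does not depend on how the coordinates of $H$ are linked to one another. This is what lets us treat all finite subsets of $G$ at once.

\begin{lem}\label{estimate}
Let $L$ be a compact group. Let $H\le L^k$ be a closed subgroup whose $i$th projection $H_i$ is open in $L$. Let $\bar\nu$ be a regular probability measure on $L^k$ that is invariant under left multiplication by $H$. For $c\in C(L)$ and $\psi\in A(L^k)$,
\[
\Big|\int c(z_i)\,\psi(z)\,d\bar\nu(z)\Big|\le[L:H_i]\,\|c\|_{\VN}\,\|\psi\|_A .
\]
\end{lem}
\begin{proof}
By invariance, it suffices to bound $\int_Hc(h_ia_i)\psi(ha)\,dh$ for each $a\in L^k$. Write $\psi(z)=\langle\pi(z)v,w\rangle$, with $\pi$ a unitary representation and $\|v\|\|w\|=\|\psi\|_A$, see \cite{E}. The integral is $\langle T\pi(a)v,w\rangle$, where
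\[
T=\int_Hc(h_ia_i)\,\pi(h)\,dh .
\]
Integrate first over the kernel of $H\to H_i$. This gives the projection onto the vectors fixed by that kernel, and on these vectors $\pi$ is a representation of $H_i$. Every unitary representation of a compact group embeds in a multiple of the regular representation. So $\|T\|$ is at most the norm of convolution by $c(\,\cdot\,a_i)|_{H_i}$ on $L_2(H_i)$, for the normalized Haar measure of $H_i$.

That operator is $[L:H_i]$ times the compression to $L_2(H_i)\subset L_2(L)$ of convolution by $c(\,\cdot\,a_i)$ on $L$. The latter has norm $\|c\|_{\VN}$.
\end{proof}

\section*{Nondiscrete groups}

\begin{prop}\label{one}
Let $G$ be amenable-as-discrete, and let $L$ be $\Tbb$ or an infinite profinite group. Let $N\le G$ be an open subgroup and $\theta:N\to L$ a continuous homomorphism with dense image. Suppose $\theta(N')$ has open closure whenever $N'$ is the intersection of $N$ with finitely many of its conjugates. Then $\#\LIM(G,K)\ge2^{\cfrak}$ for every invariant $K$.
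\end{prop}
\begin{proof}
Choose representatives $t$ for the cosets $Nt$, and put $\varphi(nt)=\theta(n)$. This map is continuous, and $\varphi(nx)=\theta(n)\varphi(x)$ for $n\in N$. Extend it to $\Acal$ by \ref{extend}. Fix $\nu\in\LIM(G,K)$. The distribution of $\varphi$ under $\nu$ is $\theta(N)$-invariant, so it is Haar measure. The same holds for each map $x\mapsto\varphi(gx)$.

Apply Lemma~\ref{sparse} recursively to obtain pairs $f_n,u_n$, for $n\ge1$, with
\begin{equation}\label{choice}
\|f_n-1\|_{\VN}\Big(1+\sum_{l<n}\|u_l\|_A\Big)\le\frac1n,
\qquad
\Big(1+\sum_{l<n}\|f_l\|_\infty\Big)\int u_n\le8^{-n}.
\end{equation}
Choose clopen sets $E_n\subset\Acal$ with
\[
\varphi^{-1}(\supp f_n)\subset E_n\subset\varphi^{-1}(\{u_n=1\}),
\]
and let $D_S$ be their first-hit sets.

\medskip
\emph{Claim.} If $S$ is infinite and $g_1,\dots,g_k\in G$, then some regular probability measure $\nu'$ on $K$ satisfies $\nu'(g_j^{-1}D_S)\ge\frac34$ for all $j$.
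\medskip

Let $z(x)=(\varphi(g_1x),\dots,\varphi(g_kx))$, and let $\bar\nu$ be its distribution on $L^k$. For $h\in V=\bigcap_ig_i^{-1}Ng_i$ we have
\[
z(hx)=\big(\theta(g_ihg_i^{-1})\big)_{i\le k}\;z(x).
\]
So $\bar\nu$ is invariant under the closure $H$ of this image of $V$ in $L^k$. The group $g_iVg_i^{-1}$ is the intersection of $N$ with finitely many conjugates, so each $H_i$ is open. Let $I=\max_i[L:H_i]$.

For nonnegative $\rho\in A(L^k)$, a finite set $J$ of indices, and $j\le k$, put
\[
T_j(\rho,J)=\sum_{l\notin J}\int\rho(z)\,u_l(z_j)\,d\bar\nu(z).
\]
Call $(\rho,J)$ \emph{good} if $T_j(\rho,J)<\frac14\int\rho\,d\bar\nu$ for every $j$. The pair $(1,\varnothing)$ is good, since $T_j(1,\varnothing)\le\frac17$.

Suppose $(\rho,J)$ is good. Fix $i\le k$ and let $\rho_n(z)=\rho(z)f_n(z_i)$. Lemma~\ref{estimate} with $c=f_n-1$, together with \eqref{choice}, gives
\[
\Big|\int(\rho_n-\rho)\,d\bar\nu\Big|\le\frac{I\|\rho\|_A}{n},
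\qquad
\sum_{l<n}\Big|\int(\rho_n-\rho)\,u_l(z_j)\,d\bar\nu\Big|\le\frac{I\|\rho\|_A}{n}.
\]
For the indices beyond $n$, the second half of \eqref{choice} gives
\[
\sum_{l>n}\int\rho_n\,u_l(z_j)\,d\bar\nu
\le\|\rho\|_\infty\|f_n\|_\infty\sum_{l>n}\int u_l\le\|\rho\|_\infty\,8^{-n}.
\]
Hence $(\rho_n,J\cup\{n\})$ is good for all large $n$.

Apply this for $i=1,\dots,k$ in turn, choosing each index in $S$. We obtain a good pair
\[
\rho(z)=\prod_{i\le k}f_{n_i}(z_i),\qquad J=\{n_1,\dots,n_k\}\subset S.
\]
Goodness implies $\int\rho\,d\bar\nu>0$. Let $\nu'$ be the normalization of $\rho(z(x))\,d\nu(x)$. For $\nu'$-almost every $x$ we have $g_jx\in E_{n_j}$. The $\nu'$-probability that $g_jx\in E_l$ for some $l\notin J$ is at most $T_j(\rho,J)/\int\rho\,d\bar\nu<\frac14$. Outside this event $g_jx\in D_S$, which proves the claim.

Let $p$ be a nonprincipal ultrafilter on the positive integers. Since $p$ is closed under finite intersections, the claim and Lemma~\ref{average} give $m_p\in\LIM(G,K)$ with $m_p(D_S)\ge\frac34$ for all $S\in p$. Distinct ultrafilters contain disjoint sets, so they give distinct means. There are $2^{\cfrak}$ such ultrafilters.
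\end{proof}

\begin{thm}\label{nondiscrete}
If $G$ is nondiscrete and amenable-as-discrete, then $\#\LIM(G,K)\ge2^{\cfrak}$ for every invariant $K\subset\Acal$. In particular, $\LIM(G,K)$ is infinite-dimensional.
\end{thm}
\begin{proof}
Suppose first that $G/G^\circ$ is nondiscrete. By van Dantzig's theorem it has an open profinite subgroup $L$, which is infinite. Let $N$ be the preimage of $L$ in $G$, and $\theta$ the quotient map. Since $\theta$ is open, Proposition~\ref{one} applies.

Otherwise $N=G^\circ$ is open, normal and nontrivial. By the Gleason--Yamabe theorem \cite{MZ}, it has a nontrivial connected Lie quotient. This quotient is amenable-as-discrete, so it has no nonabelian free subgroup, and is therefore solvable. Hence there is a continuous homomorphism $\theta$ of $N$ onto $\Tbb$, and Proposition~\ref{one} applies again.
\end{proof}

\begin{cor}\label{comm}
The same bound holds for a discrete amenable group with an infinite commensurated subgroup $N$ that is residually finite or abelian.
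\end{cor}
\begin{proof}
If $N$ is residually finite, map it to its profinite completion. An abelian group is either residually finite or has a character with dense image in $\Tbb$. In each case, subgroups of finite index in $N$ have images with open closure.
\end{proof}

\section*{Independent coordinates}

One map to a compact group gave $2^{\cfrak}$ means. To get more we use many maps, and in this case the independence can be made exact.

\begin{prop}\label{many}
Let $G$ be amenable-as-discrete, $K$ invariant, $\nu\in\LIM(G,K)$, and $\tau$ an infinite cardinal. For $\xi<\tau$, let $\varphi_\xi$ be a continuous map from $\Acal$ to an infinite compact metrizable group $L_\xi$. Let $\Bcal_\xi$ be the $\sigma$-algebra generated by the maps $x\mapsto\varphi_\eta(gx)$, for $\eta<\xi$ and $g\in G$. Suppose that, under $\nu$, each $\varphi_\xi$ is Haar distributed and independent of $\Bcal_\xi$. Then
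\[
\#\LIM(G,K)\ge2^{\tau^\omega}.
\]
\end{prop}
\begin{proof}
Both $\nu$ and $\Bcal_\xi$ are $G$-invariant. So $x\mapsto\varphi_\xi(gx)$ is also Haar distributed and independent of $\Bcal_\xi$. By induction on the number of indices,
\begin{equation}\label{indep}
\varphi_{\xi_1}(g_1x),\dots,\varphi_{\xi_r}(g_rx)\text{ are independent whenever the }\xi_i\text{ are distinct,}
\end{equation}
for arbitrary $g_i\in G$.

Reindex the maps by the nonempty finite sequences $s$ of elements of $\tau$. If $s$ has length $n$, choose a compact set $C_s$ and an open set $O_s$ in $L_s$ with $C_s\subset O_s$, $|C_s|>0$ and $|O_s|\le8^{-n}$. Choose a clopen set $E_s$ between $\varphi_s^{-1}(C_s)$ and $\varphi_s^{-1}(O_s)$.

For $\sigma\in\tau^\omega$, consider the sequence $(E_{\sigma|n})_{n\ge1}$. Let $A^0_\sigma$ and $A^1_\sigma$ be its first-hit sets for the even and the odd integers. These two sets are disjoint.

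Fix $e:\tau^\omega\to\{0,1\}$. We check the hypothesis of Lemma~\ref{average} for the family $\{A_\sigma^{e(\sigma)}\}$. Let $\sigma_1,\dots,\sigma_r$ be distinct, and let $g_1,\dots,g_k\in G$. Choose distinct integers $n_{a,i}\equiv e(\sigma_a)\pmod2$, for $a\le r$ and $i\le k$. Take them so large that $s_{a,i}=\sigma_a|n_{a,i}$ is an initial segment of no $\sigma_b$ with $b\ne a$. By \eqref{indep}, the event
\[
\varphi_{s_{a,i}}(g_ix)\in C_{s_{a,i}}\quad\text{for all }a,i
\]
has positive probability. Let $\nu'$ be $\nu$ conditioned on it.

Fix $a$ and $j$. Then $g_jx\in E_{s_{a,j}}$ for $\nu'$-almost every $x$. If $n\notin\{n_{a,1},\dots,n_{a,k}\}$, the sequence $\sigma_a|n$ differs from every $s_{b,i}$. So \eqref{indep} gives $\nu'(g_j^{-1}E_{\sigma_a|n})\le8^{-n}$. Summing over these $n$, we get
\[
\nu'\big(g_j^{-1}A_{\sigma_a}^{e(\sigma_a)}\big)\ge\tfrac67 .
\]
Lemma~\ref{average} now gives $m_e\in\LIM(G,K)$ with $m_e(A_\sigma^{e(\sigma)})\ge\frac34$ for all $\sigma$. The map $e\mapsto m_e$ is injective.
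\end{proof}

\begin{lem}\label{coords}
Suppose $\mu>\max(\kappa,\omega)$. Let $H$ be an open $\sigma$-compact subgroup of $G$. For each $\xi<\mu$ there are compact subgroups $M_\xi,N_\xi$ of $H$ and a map $\varphi_\xi:G\to L_\xi=N_\xi M_\xi/M_\xi$ with the following properties.
\begin{enumerate}
\item $M_\xi$ is normal in $H$, and $H/M_\xi$ is second countable.
\item $N_\xi$ is normal in $G$, and $L_\xi$ is infinite.
\item $\varphi_\xi$ is locally measurable. On $H$, it factors through a Borel map on $H/M_\xi$.
\item $\varphi_\xi(nx)=\theta_\xi(n)\varphi_\xi(x)$ for $n\in N_\xi$, where $\theta_\xi:N_\xi\to L_\xi$ is the quotient map.
\item $\varphi_\eta(gnx)=\varphi_\eta(gx)$ for $\eta<\xi$, $n\in N_\xi$ and $g\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a compact subgroup of $H$ \emph{admissible} if it satisfies (1). Admissible subgroups are $G_\delta$ sets. By the Kakutani--Kodaira theorem \cite[8.7]{HR}, every countable intersection of neighborhoods of $e$ contains one. Each has at most $[G:H]\le\max(\kappa,\omega)$ conjugates in $G$.

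Fix an admissible subgroup $M$. At stage $\xi$, let $N_\xi$ be the intersection of all $G$-conjugates of $M$ and of the $M_\eta$, $\eta<\xi$. It is an intersection of fewer than $\mu$ open sets. If it were finite, then $\{e\}$ would also be such an intersection. By local compactness, $e$ would then have a neighborhood basis of cardinality less than $\mu$. So $N_\xi$ is infinite.

Choose distinct $n_1,n_2,\ldots\in N_\xi$, and an admissible $M_\xi$ containing no $n_i^{-1}n_j$ with $i\ne j$. Then $L_\xi$ is infinite. A Borel transversal for $L_\xi$ in the second countable group $H/M_\xi$ gives a Borel map $\psi:H/M_\xi\to L_\xi$ with $\psi(ly)=l\psi(y)$ for $l\in L_\xi$. Choose representatives $t$ for the cosets $Ht$, including $e$, and put $\varphi_\xi(ht)=\psi(hM_\xi)$.

Properties (3) and (4) are immediate. For (5), note that $gnx=(gng^{-1})gx$ and $gng^{-1}\in N_\xi\subset M_\eta$.
\end{proof}

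\begin{thm}\label{sigma}
Let $G$ be nondiscrete and amenable-as-discrete, and let $K\subset\Acal$ be invariant. If $\kappa<\mu$, then $\#\LIM(G,K)\ge2^{\mu^\omega}$. If $G$ is $\sigma$-compact, then
\[
\#\LIM(G,K)=2^{\mu^\omega}=\#\Acal .
\]
\end{thm}
\begin{proof}
When $\mu=\omega$, the lower bound is Theorem~\ref{nondiscrete}. In the remaining cases $\mu>\max(\kappa,\omega)$. Extend the maps of Lemma~\ref{coords} to $\Acal$, and fix $\nu\in\LIM(G,K)$.

By (5), a bounded $\Bcal_\xi$-measurable function $b$ is $N_\xi$-invariant. By (4) and the invariance of $\nu$,
\[
\int u(\varphi_\xi(x))\,b(x)\,d\nu(x)=\int u(l\varphi_\xi(x))\,b(x)\,d\nu(x)
\qquad(u\in C(L_\xi),\ l\in L_\xi).
\]
Averaging over $l$ shows that both sides equal $\int u\cdot\int b\,d\nu$. So Proposition~\ref{many} applies with $\tau=\mu$. The upper bound for $\sigma$-compact groups is \ref{upper}.
\end{proof}

For discrete groups, a dimension count replaces the normal subgroups $N_\xi$.

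\begin{thm}\label{discrete}
Let $G$ be a discrete amenable group. Suppose a subgroup $N$ has an abelian quotient of infinite cardinality $\alpha$, with $2^\alpha>\#G$. Then $\#\LIM(G,K)\ge2^{2^\alpha}$ for every invariant $K\subset\beta G$.

In particular, $\#\LIM(G,K)=2^{2^{\#G}}$ if $\alpha=\#G$. This applies to every infinite virtually solvable group.
\end{thm}
\begin{proof}
An abelian group of infinite cardinality $\alpha$ has $\tau=2^\alpha$ characters \cite[24.47]{HR}. An abelian group of uncountable cardinality $\tau$ contains a direct sum of $\tau$ nontrivial cyclic groups. So $\mathrm{Hom}(N,\Tbb)$ contains a family $\mathcal S$ of $\tau$ countably infinite subgroups, any two of which intersect trivially.

Fix $\nu\in\LIM(G,K)$. We construct the maps of Proposition~\ref{many} recursively. At stage $\xi<\tau$, the Hilbert space $L_2(\Bcal_\xi,\nu)$ is $G$-invariant. Its dimension is at most $\max(\#\xi,\#G)<\tau$. Eigenfunctions of $N$ for different characters are orthogonal, so fewer than $\tau$ characters of $N$ have an eigenfunction in this space. Choose $\Theta\in\mathcal S$ containing no nontrivial character of this kind.

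Let $L_\xi$ be the dual of the discrete group $\Theta$, and $\theta:N\to L_\xi$ the evaluation homomorphism. Using a transversal, put $\varphi_\xi(nt)=\theta(n)$. For $\chi\in\Theta\setminus\{1\}$, the function $v=\chi\circ\varphi_\xi$ satisfies $v(nx)=\chi(n)v(x)$. Its conditional expectation on $\Bcal_\xi$ satisfies the same equation, and hence is zero. The characters span a dense subspace of $C(L_\xi)$. Therefore $\varphi_\xi$ is Haar distributed and independent of $\Bcal_\xi$.

Proposition~\ref{many} gives at least $2^\tau$ means. When $\alpha=\#G$, the upper bound is \ref{upper}. Finally, suppose $G$ is infinite and has a solvable subgroup of finite index. One of the finitely many factors in the derived series of that subgroup has cardinality $\#G$.
\end{proof}

\section*{The number of minimal invariant sets}

Amenability is not assumed in this section.

\begin{defn}
A locally measurable set $B\subset G$ is \emph{permanently positive}, or PP, if $\bigcap_{g\in F}g^{-1}B$ is not locally null for any finite $F\subset G$. A \emph{cell} of an indexed family of sets is obtained by choosing finitely many distinct indices, taking for each the corresponding set or its complement, and intersecting. The family is \emph{PP-independent} if all its cells are PP.
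\end{defn}

The following is a version, with parameters, of Rosenblatt's construction of disjoint PP sets \cite{R1}.

\begin{lem}\label{split}
Let $Y$ be a nondiscrete second countable locally compact group, and $\Lambda$ a $\sigma$-compact space. Let $(a,y)\mapsto T_ay$ be a continuous map $\Lambda\times Y\to Y$ such that each $T_a$ is a homeomorphism preserving Haar measure. Then there are disjoint Borel sets $Z_1,Z_2,\ldots\subset Y$ such that, for every finite $F\subset\Lambda$,
\[
\Big|\bigcap_{a\in F}T_a^{-1}Z_n\Big|>0\qquad\text{for all sufficiently large }n.
\]
\end{lem}
\begin{proof}
Write $\Lambda$ as an increasing union of nonempty compact sets $Q_n$. A countable dense subset of $Y$ is null, so $Y$ has dense open sets of arbitrarily small measure. Given a dense open set $O_n$ of finite measure, put
\[
\beta_n=\inf\Big\{\Big|\bigcap_{i\le n}T_{a_i}^{-1}O_n\Big| : a_1,\dots,a_n\in Q_n\Big\}.
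\]
Each intersection is open and dense, so its measure is positive. By inner regularity, this measure is lower semicontinuous in $(a_i)$. Hence $\beta_n>0$.

Choose the sets $O_n$ recursively so that $|O_n|<2^{-n}\beta_j/j$ for all $j<n$. Put $Z_n=O_n\setminus\bigcup_{l>n}O_l$. These sets are disjoint. For $a_1,\dots,a_n\in Q_n$,
\[
\Big|\bigcap_{i\le n}T_{a_i}^{-1}Z_n\Big|\ge\beta_n-n\sum_{l>n}|O_l|>0.\qedhere
\]
\end{proof}

\begin{lem}\label{local}
A nondiscrete $\sigma$-compact group $G$ has a PP-independent family of $\mu$ Borel sets.
\end{lem}
\begin{proof}
If $\mu=\omega$, then $G$ is second countable. Apply Lemma~\ref{split} to its left translations. Let $B_j$ be the union of those $Z_n$ for which the $j$th binary digit of $n$ is $1$. Every cell of this family contains $Z_n$ for arbitrarily large $n$, so it is PP.

If $\mu>\omega$, apply Lemma~\ref{coords} with $H=G$. Conjugation gives a continuous action $g\mapsto\alpha_g$ of $G$ by automorphisms of $L_\xi$. Apply Lemma~\ref{split} to $Y=L_\xi$ and the maps
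\[
T_{(g,l)}y=\alpha_g(y)\,l,\qquad(g,l)\in G\times L_\xi .
\]
Let $B_\xi=\varphi_\xi^{-1}\big(\bigcup_nZ_{2n}\big)$, and let $B'_\xi$ denote either $B_\xi$ or its complement. For $n\in N_\xi$ we have
\[
\varphi_\xi(gnx)=\alpha_g(\theta_\xi(n))\,\varphi_\xi(gx).
\]
So for every $x\in G$ and every finite $F\subset G$, the set
\begin{equation}\label{fiber}
\{n\in N_\xi : gnx\in B'_\xi\text{ for all }g\in F\}
\end{equation}
has positive Haar measure in $N_\xi$.

Now fix $F$ and $\xi_1<\dots<\xi_r$. Put $P_0=G$ and $P_j=P_{j-1}\cap\bigcap_{g\in F}g^{-1}B'_{\xi_j}$. All these sets are pulled back from one second countable quotient of $G$, so Fubini's theorem applies. By Lemma~\ref{coords}(5), $P_{j-1}$ is invariant under left multiplication by $N_{\xi_j}$. Hence $|P_j|$ is the integral over $x\in P_{j-1}$ of the measure of \eqref{fiber}, with $\xi=\xi_j$. By induction, $|P_r|>0$.
\end{proof}

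\begin{lem}\label{rooms}
Let $G$ be nondiscrete, and put $\kappa'=\max(\kappa,\omega)$. There are sets $B_\xi$, for $\xi<\mu$, and $\kappa'$ disjoint sets $W_a$ with the following properties.
\begin{enumerate}
\item The intersection of any $W_a$ with any cell of $(B_\xi)$ is PP.
\item Every set of the form $\bigcup_a(W_a\cap B_{\xi(a)})$ is locally measurable.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $G$ is $\sigma$-compact. Split the family of Lemma~\ref{local} into a sequence $(B^*_n)$ and a family $(B_\xi)_{\xi<\mu}$. Then put $W_n=B^*_n\setminus\bigcup_{j<n}B^*_j$.

Suppose $\kappa>\omega$. Let $H$ be an open $\sigma$-compact subgroup, and write $G=\bigsqcup_{y\in X}yH$. Take the family $(B^H_\xi)$ of Lemma~\ref{local} for $H$, and put $B_\xi=XB^H_\xi$. Each cell of $(B_\xi)$ has the form $XP$, where $P$ is PP in $H$. For $g\in G$ and $y\in X$, write $gy\in X\,h(g,y)$ with $h(g,y)\in H$. For finite $F\subset G$ and \emph{every} $y\in X$, the set
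\begin{equation}\label{everycoset}
yH\cap\bigcap_{g\in F}g^{-1}XP=y\bigcap_{g\in F}h(g,y)^{-1}P
\end{equation}
has positive measure.

Let $\mathcal C$ be a cover of $G$ by $\kappa$ compact sets, closed under finite unions. List the pairs $(a,C)\in\kappa\times\mathcal C$ in order type $\kappa$. We recursively choose $y_{a,C}\in X$ so that the $\sigma$-compact sets $Cy_{a,C}H$ are disjoint. At each stage, the union $U$ of the earlier sets is covered by fewer than $\kappa$ compact sets. So $C^{-1}U$ is a proper subset of $G$. It is a union of cosets $yH$, and we choose $y_{a,C}$ outside it.

Put $W_a=\bigcup_CCy_{a,C}H$. If $F\subset C$, then $Fy_{a,C}H\subset W_a$, so \eqref{everycoset} gives (1). A set as in (2) is Borel on every coset of $H$, and is therefore locally measurable.
\end{proof}

\begin{thm}\label{minimal}
For every nondiscrete locally compact group $G$, the number of minimal invariant subsets of $\Acal$ is
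\[
2^{\mu^{\max(\kappa,\omega)}}=\#\Acal .
\]
\end{thm}
\begin{proof}
Take the sets of Lemma~\ref{rooms}, and index the $W_a$ by the finite subsets $a$ of $\kappa'$. For each $a$, fix an injection $\iota_a:\mu^a\to\mu$. For $\sigma\in\mu^{\kappa'}$ define
\[
A_\sigma=\bigcup_a\big(W_a\cap B_{\iota_a(\sigma|a)}\big).
\]
Finitely many distinct functions $\sigma$ have distinct restrictions to some $a$. So every cell of $(A_\sigma)$ contains the intersection of some $W_a$ with a cell of $(B_\xi)$. Thus $(A_\sigma)$ is a PP-independent family of cardinality $\lambda=\mu^{\kappa'}$.

Let $\widehat A^1_\sigma$ be the clopen subset of $\Acal$ corresponding to $A_\sigma$, and $\widehat A^0_\sigma$ its complement. For $e:\mu^{\kappa'}\to\{0,1\}$, put
\[
K_e=\bigcap_\sigma\ \bigcap_{g\in G}g^{-1}\widehat A_\sigma^{\,e(\sigma)} .
\]
By PP-independence and compactness, $K_e$ is nonempty. The sets $K_e$ are invariant and pairwise disjoint, and each contains a minimal invariant set. This gives $2^\lambda$ minimal sets. Distinct minimal sets are disjoint, so \ref{upper} gives the reverse inequality.
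\end{proof}

\section*{Some remarks on the remaining cases}

Question~\ref{q2} is now answered for every infinite locally compact group. Our answer to Question~\ref{q1} is incomplete in two respects. For nondiscrete groups that are not $\sigma$-compact, the lower bounds of Theorems~\ref{nondiscrete} and~\ref{sigma} can be smaller than $\#\Acal$. For uncountable discrete groups, Corollary~\ref{comm} and Theorem~\ref{discrete} each need a suitable subgroup. In particular, we have not settled the following.

\begin{que}
Is there an uncountable discrete amenable group whose universal minimal flow carries only one invariant measure?
\end{que}

\end{document}
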